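\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.05in,textheight=8.60in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Sharp Stability for the Ovals Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the lowest eigenvalue of $-\partial_s^2+\kappa^2$ on a closed curve of length $2\pi$ is at least $1+c\,d^2/\log^3(e/d)$. Here $d$ is the $L^1$ distance from the tangent to the tangents of the Benguria--Loss ovals, and $c>0$ is an absolute constant. For the associated vector inequality the remainder is $D^4\log(e/D)$, where $D$ is the relative $H^1$ distance to the extremals. Both remainders have optimal order, including the logarithms.
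\end{abstract}
\maketitle

\section{Introduction and the main results}

Consider a closed curve $\gamma\in W^{2,2}(\R/\ell\mathbb Z;\R^n)$, $n\geq2$, with unit tangent $T=\gamma'$ and curvature $\kappa=\abs{T'}$. Denote by $\lambda_1(\gamma)$ the bottom of the spectrum of $-\partial_s^2+\kappa^2$ with periodic boundary conditions. Suragan \cite[Theorem~1.1]{S} recently settled a conjecture of Benguria and Loss \cite{BL} by proving that $\lambda_1(\gamma)\geq4\pi^2/\ell^2$. Equality occurs exactly for the ovals, whose tangents are
\[
 T_{A,B}(s)=\frac{A\cos(2\pi s/\ell)+B\sin(2\pi s/\ell)}{\abs{A\cos(2\pi s/\ell)+B\sin(2\pi s/\ell)}},
 \quad A,B\in\R^n\text{ linearly independent}.
\]
We add to this inequality a remainder of optimal order. Put
\[
 d(T)=\inf_{A,B}\frac1{2\ell}\int_0^\ell\abs{T-T_{A,B}}\dd s,\quad
 \Phi_1(t)=\frac{t^2}{\log^3(e/t)},\quad \Phi_2(t)=t^4\log(e/t).
\]
Both functions are increasing on $[0,1]$, with $\Phi_j(0)=0$.

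\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every closed curve as above, in every dimension, satisfies
\[
 \lambda_1(\gamma)\geq\frac{4\pi^2}{\ell^2}\left(1+c\,\frac{d(T)^2}{\log^3(e/d(T))}\right).
\]
\end{theorem}

This follows from a statement about vector fields on $\T=\R/2\pi\mathbb Z$. Call $(\Psi,T)$ a \emph{loop} if $0\ne\Psi\in H^1(\T;\R^n)$ and $T$ is a measurable unit vector field with $\Psi=\abs\Psi T$ and $\int_\T T\dd s=0$. Such a $T$ exists exactly when $\Psi$ satisfies Denzler's weak loop condition \cite{D},
\begin{equation}\label{eq:weak}
 \Big|\int_{\{\Psi\ne0\}}\frac{\Psi}{\abs\Psi}\dd s\Big|\leq\abs{\{\Psi=0\}}.
\end{equation}
By \cite[Theorem~5.1]{S}, this condition implies
\begin{equation}\label{eq:S}
 Q(\Psi):=\int_\T\big(\abs{\Psi'}^2-\abs\Psi^2\big)\dd s\geq0.
\end{equation}
The same theorem identifies the set $\mathcal E$ of nonzero equality cases. It consists of the \emph{ellipses} $A\cos s+B\sin s$, with $A,B$ independent, and the \emph{digons}. The latter are the translates in $s$ of $(\sin s+\delta\abs{\sin s})A$, with $A\ne0$ and $0\leq\delta\leq1$. Write
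\[
 D(\Psi)=\operatorname{dist}_{H^1}(\Psi,\mathcal E)/\norm\Psi_{H^1}.
\]

\begin{theorem}\label{thm:vector}
There is an absolute constant $c>0$ such that every loop satisfies
\[
 Q(\Psi)\geq c\,\norm\Psi_{H^1}^2\max\big\{\Phi_1(d(T)),\,\Phi_2(D(\Psi))\big\}.
\]
\end{theorem}

One might expect a quadratic remainder, as in the Sobolev inequality. This is false for both distances, and neither $\Phi_1$ nor $\Phi_2$ can be improved.

\begin{theorem}\label{thm:sharp}
There are closed planar $W^{2,2}$ curves $\gamma_\varepsilon$ of length $2\pi$ and loops $(\Psi_\varepsilon,\gamma_\varepsilon')$ for which $d(\gamma_\varepsilon')$ and $D(\Psi_\varepsilon)$ are positive and tend to zero as $\varepsilon\to0$, while
\[
 \lambda_1(\gamma_\varepsilon)-1\leq C\,\Phi_1(d(\gamma_\varepsilon')),\qquad
 Q(\Psi_\varepsilon)\leq C\,\norm{\Psi_\varepsilon}_{H^1}^2\,\Phi_2(D(\Psi_\varepsilon)).
\]
\end{theorem}

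The ovals problem arose from the one-dimensional Lieb--Thirring inequality for two bound states \cite{BL}; that inequality is now known for any number of states \cite{RS}. Before \cite{S}, nonsharp bounds for $\lambda_1$ were found in \cite{BL,L06,L25,S0}, and Denzler \cite{D} proved existence and regularity of minimizers. Corollary~5.2 of \cite{S} shows by compactness, for each fixed $n$, that a small deficit forces a small value of $D(\Psi)$. It gives no rate.

The closest quantitative work is that of Burchard and Thomas \cite{BT}. They proved that the second variation of $Q$ at an ellipse is coercive transversally to the family. They also found that the coercivity constant is of order $\varepsilon^2\log(1/\varepsilon)$ when the ratio $\varepsilon$ of the axes is small, and they computed first and second variations along paths issuing from a digon. These results concern one extremal at a time, whereas the theorems above require estimates that are uniform as the ellipses collapse. A quartic remainder also occurs in Frank's degenerate Sobolev inequalities \cite{F}, where it comes from a zero mode of the Hessian. Here the Hessian at each ellipse is nondegenerate.

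We follow the compactness scheme of Bianchi and Egnell \cite{BE}. In particular, the constant $c$ is not explicit, and \eqref{eq:S} with its equality cases is used rather than reproved. The main work is near a digon, where the constraint \eqref{eq:weak} is not smooth. We subtract from $\Psi$ a multiple of $\cos s$ times the curve itself. This gives an exact identity for $Q$ (Lemma~\ref{lem:identity}), in which the leading nonlinear terms have already cancelled.

\section{A technical lemma}\label{sec:lemma}

Integrals without a domain are over $\T$, and $\norm\cdot$ is the $L^2$ norm. We write $Q(\cdot,\cdot)$ for the bilinear form of $Q$. Its restrictions to $I_+=(0,\pi)$ and $I_-=(-\pi,0)$ are denoted by $Q_\pm$. Put $S=\abs{\sin s}$ and $\sigma=\operatorname{sgn}\sin s$.

Fix a unit vector $e_1$, and use the subscripts $1$ and $\perp$ for components along and orthogonal to it. For a loop write $r=\abs\Psi$, $\Psi=(y,z)$ and $T=(\tau,\theta)$ in this splitting. Set
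\[
 \mu=1-\sigma\tau=\tfrac12\abs{T-\sigma e_1}^2,\quad
 m=\int\mu,\quad M=\int S^2\mu,\quad J=\int r\mu\sin s.
\]
Since $\int\tau=0$, each of $I_\pm$ carries half of $m$. Let $\Gamma$ be a primitive of $T-\sigma e_1$; it is periodic. For $\delta\geq0$ put
\[
 a=1+\delta\sigma,\quad \Psi_0=a\sin s\,e_1,\quad W=\Psi-\Psi_0-\delta\Gamma\cos s.
\]
We often use that, for every vector $F\ne0$,
\begin{equation}\label{eq:elem}
 \abs{\Psi-F}^2=(r-\abs F)^2+r\abs F\,\Big|T-\frac F{\abs F}\Big|^2,\qquad
 \Big|T-\frac F{\abs F}\Big|\leq\frac{2\abs{\Psi-F}}{\abs F}.
\end{equation}

\begin{lemma}\label{lem:identity}
With $y_0=(y(0)+y(\pi))/2$, every loop satisfies
\begin{align}
 Q(\Psi)&=Q(W)+4\delta J+2\delta^2M,\label{eq:id1}\\
 4y_0-\delta m&=\int(W'\cos s+W\sin s)\cdot\Gamma'-2J-2\delta M.\label{eq:id2}
\end{align}
Suppose in addition that $\delta\leq1/2$, $p\perp e_1$ and $\abs p\leq1/2$. Put
\[
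 Y=e_1\sin s+p\cos s,\quad T_Y=Y/\abs Y=(\tau_Y,\theta_Y),\quad \Xi=\Psi-aY.
\]
Then $Sr\abs{T-T_Y}^2\leq2\abs\Xi^2$, and
\begin{equation}\label{eq:J}
 J=\int\sigma\,p\cdot\Xi\cos s+\frac12\int r\abs{T-T_Y}^2\sin s
 +O\Big(\delta\abs p^2+\norm\Xi_\infty\abs p^2\log\frac1{\abs p}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $F\in H^1$, integration by parts gives
\begin{equation}\label{eq:product}
 Q(F,\Gamma\cos s)=\int(F'\cos s+F\sin s)\cdot\Gamma',\qquad
 Q(\Gamma\cos s)=\int\abs{\Gamma'}^2\cos^2s.
\end{equation}
The same formulas hold for $Q_\pm$, because the boundary terms contain $\sin s$. We have $\Psi\cdot T=r$ and $\Psi'\cdot T=r'$ almost everywhere, and $\int\sigma y'\cos s=\int Sy-4y_0$. Hence
\begin{gather*}
 Q(\Psi_0)=0,\quad Q(\Psi,\Psi_0)=-4\delta y_0,\quad Q(\Gamma\cos s)=2(m-M),\\
 Q(\Psi_0,\Gamma\cos s)=-\int a\sigma\mu=-\delta m,\quad
 Q(\Psi,\Gamma\cos s)=2J+4y_0.
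\end{gather*}
Expanding $Q(W)$ and $Q(W,\Gamma\cos s)$ yields \eqref{eq:id1} and \eqref{eq:id2}.

The bound for $Sr\abs{T-T_Y}^2$ follows from \eqref{eq:elem} with $F=aY$, since $S\leq\abs Y$. Next,
\[
 r\mu=a(\abs Y-S)+(T_Y-\sigma e_1)\cdot\Xi+\tfrac12r\abs{T-T_Y}^2.
\]
Multiply by $\sin s$ and integrate. As $\abs Y-S$ has period $\pi$, the first term contributes $\delta\int S(\abs Y-S)$. In the second we use $\abs{S(T_Y-\sigma e_1)-p\cos s}=\abs Y-S$. Now \eqref{eq:J} follows from $0\leq\abs Y-S\leq\min\{\abs p,\abs p^2/S\}$.
\end{proof}

\section{Almost minimizers and the ellipses}\label{sec:ellipse}

To obtain a constant independent of $n$, we need a version of \cite[Corollary~5.2]{S} in which the dimension varies. Let $\mathcal H$ be a real Hilbert space with orthonormal basis $e_1,e_2,\dots$. A \emph{median} of $\Psi$ is a minimizer of the convex function $x\mapsto\int\abs{\Psi-x}$. Computing the subdifferential shows that \eqref{eq:weak} holds exactly when $0$ is a median.

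\begin{lemma}\label{lem:compact}
Let $(\Psi_k,T_k)$ be loops in $\R^{n_k}$ with $\norm{\Psi_k}_{H^1}=1$ and $Q(\Psi_k)\to0$. After suitable linear isometric embeddings $\R^{n_k}\to\mathcal H$, a subsequence of $\Psi_k$ converges in $H^1$ to an ellipse or a digon.
\end{lemma}

\begin{proof}
Let $s_1,s_2,\dots$ be dense in $\T$. By Gram--Schmidt we may arrange that $\Psi_k(s_j)$ lies in the span of $e_1,\dots,e_j$. A subsequence then converges uniformly, and weakly in $H^1$, to some $\Psi\ne0$. This limit has median $0$ and satisfies $Q(\Psi)\leq0$.

We claim that \eqref{eq:S} holds for every $F\in H^1(\T;\mathcal H)$ with median $0$. We may assume that the range of $F$ does not lie on a line through $0$. The strict triangle inequality then makes the median unique. Let $F_n$ be the projection of $F$ to the first $n$ coordinates, and let $x_n$ be a median of $F_n$. The $x_n$ are bounded and each weak limit point is a median of $F$, so $x_n\rightharpoonup0$. Applying \eqref{eq:S} to $F_n-x_n$ and passing to the limit proves the claim.

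Thus $Q(\Psi)=0$, the convergence is strong in $H^1$, and $\Psi$ minimizes $Q$ under \eqref{eq:weak}. It remains to see that $\Psi$ has finite-dimensional range, for which we argue as in \cite[Section~3]{D}. Multiplying $\Psi$ by a positive constant on one component of $\{\Psi\ne0\}$ preserves \eqref{eq:weak}. Each component therefore contributes zero to $Q$. By Poincar\'e's inequality it has length at least $\pi$, so there are at most two components.

On a component where $T=\Psi/\abs\Psi$ is not constant, the derivative of $\int T$ with respect to compactly supported variations is onto. The Lagrange multiplier rule gives $\Psi''+\Psi=((\xi\cdot T)T-\xi)/\abs\Psi$ for some $\xi\in\mathcal H$. This confines $\Psi$ to the span of $\xi$ and its Cauchy data at one point. The range of $\Psi$ is thus finite-dimensional, and the equality cases of \eqref{eq:S} apply.
\end{proof}

In the rest of this section and in Section~\ref{sec:digon}, we fix a convergent sequence as in Lemma~\ref{lem:compact}, with $d(T_k)+D(\Psi_k)>0$, and drop the index $k$. The symbols $\lesssim$, $O$ and $o$ refer to $k\to\infty$, with constants that may depend on the sequence. We will show that, along a subsequence,
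\begin{equation}\label{eq:goal}
 \Phi_1(d(T))+\Phi_2(D(\Psi))\lesssim Q(\Psi).
\end{equation}
This statement is unaffected by translations in $s$, by isometries, and by rescaling with factors that have a positive limit. All the extremals used for comparison take values in the original space $\R^{n_k}$.

The next proof follows \cite[Proposition~2.1]{BT}, with a shorter argument for the positivity of $\mathcal K$.

\begin{proposition}\label{prop:ellipse}
If the limit is an ellipse, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Let $Y$ be the part of $\Psi$ with Fourier modes $\pm1$, and put $v=\Psi-Y$. Set $T_Y=Y/\abs Y$ and $G=(I-T_Y\otimes T_Y)/\abs Y$. Since $\int T=\int T_Y=0$, Taylor's formula gives $\int Gv=O(\norm v_{H^1}^2)$. For a constant vector $\xi$, the function
\[
 X(s)=\frac12\int_0^\pi\abs{\sin(s-t)}\,G(t)\xi\dd t
\]
is the $\pi$-periodic solution of $X''+X=G\xi$. Therefore
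\[
 -Q(X)=\mathcal K(\xi):=\int_0^\pi\!\!\int_0^\pi\abs{\sin(s-t)}\,G(s)\xi\cdot G(t)\xi\dd s\dd t.
\]

The form $\mathcal K$ splits between the plane of $Y$ and its orthogonal complement. On the complement it is a positive multiple of $\abs\xi^2$. Each $\xi$ in the plane equals $\eta Y'-\eta'Y$ for some $\eta=\alpha\cos(s-s_0)$, and then $G\xi=\eta T_Y'$. We have
\[
 2\eta(s)\eta(t)=\alpha^2\cos(s-t)+\alpha^2\cos(s+t-2s_0).
\]
The second term contributes nothing to $\mathcal K$. Indeed, integration by parts in $s$ and $t$ turns its contribution into a multiple of $\int_0^\pi\cos(2s-2s_0)\abs{T_Y}^2\dd s=0$. Hence $\mathcal K(\xi)$ is a fixed multiple of $\alpha^2$ on the plane. That multiple is positive, because the trace of $G(s)G(t)$ on the plane is $(T_Y(s)\cdot T_Y(t))^2/(\abs{Y(s)}\abs{Y(t)})$. By continuity in $Y$, we have $\mathcal K(\xi)\gtrsim\abs\xi^2$ along the sequence.

Since $\int X=(\int G)\xi$ and $\int G$ is uniformly invertible, we can choose $\xi=O(\norm v)$ with $\int X=\int v$. Then $v-X$ has no modes $0,\pm1$, and $Q(v,X)=-\xi\cdot\int Gv$. Consequently
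\[
 Q(\Psi)=Q(v-X)+2Q(v,X)-Q(X)\geq\tfrac35\norm{v-X}_{H^1}^2+\mathcal K(\xi)-O(\norm v_{H^1}^3)\gtrsim\norm v_{H^1}^2.
\]
Both $d(T)$ and $D(\Psi)$ are $O(\norm v_{H^1})$, which proves \eqref{eq:goal}.
\end{proof}

\section{Stability near a digon}\label{sec:digon}

Suppose now that the limit is $(\sin s+\delta_0S)e_1$, with $0\leq\delta_0\leq1$. Then $T\to e_1$ pointwise on $I_+$, and $\int\tau=0$ gives $m\to0$.

For $\abs t\leq1$ let $e(t)$ be the direction of $\int_t^{t+\pi}T$. Uniformly in $t$, we have $e(t)\to e_1$ and $e(t)\cdot(\Psi(t)-\Psi(t+\pi))\to2\sin t$. The last function therefore has a zero $t$ which tends to $0$. Translate by this $t$, rotate $e(t)$ to $e_1$, and rescale. If necessary, replace $(\Psi,T)(s)$ by $-(\Psi,T)(s+\pi)$. We obtain
\begin{equation}\label{eq:norm}
 y(0)=y(\pi),\quad\int_{I_\pm}\theta=0,\quad y(\pm\pi/2)=\delta\pm1,\quad 0\leq\delta\to\delta_0.
\end{equation}

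Use this $\delta$ in Section~\ref{sec:lemma}, and choose $\Gamma(0)=\frac m4e_1$, so that $\Gamma(\pi)=-\frac m4e_1$. Then
\begin{equation}\label{eq:dec}
 \Psi=\Psi_0+\delta\Gamma\cos s+p\cos s+u+w,\qquad w(0)=w(\pi)=0,
\end{equation}
with constant vectors $p\perp e_1$ and $u$. Here $u_1=y(0)-\delta m/4$. The vectors $p,u$ tend to zero, and $\Gamma,w\to0$ in $H^1$. Lemma~\ref{lem:identity} gives
\begin{gather}
 Q(\Psi)=Q(w)-2u\cdot\int w-2\pi\abs u^2+4\delta J+2\delta^2M,\label{eq:Q}\\
 \abs{u_1}\lesssim\sqrt m\,(\norm{w'}+\abs u)+\abs J+\delta M.\label{eq:u1}
\end{gather}

On $I_\pm$ write $w=V_\pm S+\tilde w$, with $V_\pm$ constant and $\int_{I_\pm}S\tilde w=0$. Put $H=\norm{\tilde w'}$. The Dirichlet sine expansion gives $Q_\pm(w)\geq0$ and the first two statements in
\begin{equation}\label{eq:w}
 Q(w)\geq\tfrac34H^2,\quad\norm{w'}^2=H^2+\tfrac\pi2\big(\abs{V_+}^2+\abs{V_-}^2\big),\quad
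 \abs{V_\pm\cdot e_1}\lesssim H+\abs{u_1}.
\end{equation}
The third follows from $w_1(\pm\pi/2)=-u_1$. We also have $\abs w\lesssim\norm{w'}\sqrt S$ and $\abs{\tilde w}\lesssim H\sqrt S$. Finally, Hardy's inequality yields
\begin{equation}\label{eq:hardy}
 \norm{\Gamma_\perp-\Gamma_\perp(\pm\pi/2)}_{L^2(I_\pm)}\lesssim\norm{S\theta}\lesssim\sqrt M.
\end{equation}

\subsection*{Equal amplitudes}

\begin{proposition}\label{prop:equal}
If $\delta_0=0$, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Take $Y$ and $\Xi$ as in Lemma~\ref{lem:identity}, so that $\Xi=\delta(\Gamma-\sigma p)\cos s+u+w$. Put
\[
 h=\abs p+\abs u+\delta m+\norm{w'}^2,\quad L=\log(1/h),\quad\rho=a(S+h).
\]
We have $h\to0$. Also $h>0$, since otherwise $d(T)=D(\Psi)=0$.

\emph{Step 1: pointwise bounds.} Let $s_*$ be the zero of $S$ nearest to $s$. From $\abs{\Gamma'}\leq2$ and \eqref{eq:elem} with $F=\Psi_0$,
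\[
 \abs{\Gamma'}\lesssim\big(h+\abs w+\delta\abs{\Gamma-\Gamma(s_*)}\big)/\rho.
\]
Hardy's inequality gives $\sqrt m\lesssim\sqrt h+\delta\sqrt m$. Thus
\begin{equation}\label{eq:mh}
 m\lesssim h\lesssim\abs p+\abs u+\norm{w'}^2.
\end{equation}
By Cauchy--Schwarz, $\abs\Gamma\lesssim\sqrt{h\rho}$. Therefore
\[
 \abs\Xi\lesssim R:=\abs u+b\sqrt\rho,\qquad b:=\delta\sqrt h+\norm{w'}.
\]
Moreover $\abs{T-T_Y}\lesssim R/\rho$. If $S\geq h$ or $\abs p\geq h/2$, this follows from \eqref{eq:elem}, because $\abs Y\gtrsim\rho$. In the remaining case $R\gtrsim h\gtrsim\rho$, and the bound is trivial.

Define $\zeta=\theta(1-r/\rho)$, so that $\theta=z/\rho+\zeta$. Similarly put $\zeta_Y=\theta_Y(1-a\abs Y/\rho)$. Both factors of $\zeta_Y$ are $O(h/\rho)$, and
\[
 \zeta-\zeta_Y=(\theta-\theta_Y)(1-a\abs Y/\rho)+\theta\,(a\abs Y-r)/\rho.
\]
It follows that
\begin{equation}\label{eq:zeta}
 \abs{\zeta_Y}\lesssim\frac{h^2}{\rho^2},\qquad
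 \abs{\zeta-\zeta_Y}\lesssim\frac{R(h+R)}{\rho^2}\lesssim\frac{h\abs u}{\rho^2}+\frac{hb}{\rho^{3/2}}+\frac{b^2}\rho.
\end{equation}

\emph{Step 2: an equation for $\Gamma_\perp$.} Set
\[
 \chi=\Big(\frac{S+h}{1+h}\Big)^{-\sigma\delta/a},\quad
 \Lambda_\pm=\frac12\int_{I_\pm}\frac{\chi\abs{\cos s}}\rho,\quad
 \Lambda=\Lambda_+,\quad\beta=\delta+\frac1\Lambda.
\]
On $I_\pm$ we have $\chi'=-\delta\chi\cos s/\rho$. Hence $\chi(0\pm)=1\pm\delta\Lambda_\pm$, and in particular $\delta\Lambda_-<1$. With $\bar\chi=\max\{\chi,1\}$, the definitions and $\delta\to0$ give
\[
 \Lambda_-\lesssim L\lesssim\Lambda\lesssim h^{-1/8},\quad
 \bar\chi\leq\beta\Lambda,\quad\bar\chi\lesssim S^{-1/8},\quad\int\frac{\bar\chi}\rho\lesssim\Lambda.
\]
Thus $\beta\to0$. Also $\beta\gtrsim1/L$, since $\Lambda\lesssim L$ when $\delta L\leq1$.

The quantity to be estimated is
\[
 K=\norm{w'}+\Lambda(\abs u+\delta h)\lesssim\sqrt h.
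\]
It is positive, since otherwise $\Psi=Y$. By \eqref{eq:zeta},
\begin{equation}\label{eq:zetaint}
 \int\bar\chi\abs{\zeta_Y}\lesssim\beta\Lambda h,\qquad
 \int\bar\chi\abs{\zeta-\zeta_Y}\lesssim\beta\Lambda(\abs u+b\sqrt h)+\Lambda b^2=o(K).
\end{equation}
Since $\Gamma_\perp'=\theta=z/\rho+\zeta$, the decomposition \eqref{eq:dec} gives, on $I_\pm$,
\begin{equation}\label{eq:ode}
 (\chi\Gamma_\perp)'=\chi\Big(\frac{p\cos s+u_\perp+w_\perp}\rho+\zeta\Big),\qquad\Gamma_\perp(0)=\Gamma_\perp(\pi)=0.
\end{equation}

We integrate this equation in three ways. First, integrate from $s_*$ to $s$. Between these points $\chi/\chi(s)\leq\bar\chi$, so $\norm{\Gamma_\perp}_\infty\lesssim\Lambda h+K$. As $\abs{\Gamma_1}\leq m$, we obtain
\begin{equation}\label{eq:Xi}
 \norm\Xi_\infty\lesssim K,\qquad M\lesssim\norm{\Psi-\Psi_0}^2\lesssim(h+K)^2.
\end{equation}
Lemma~\ref{lem:identity} now gives $\abs J\lesssim hK+K^2$. By \eqref{eq:u1}, $\abs{u_1}\lesssim\sqrt h\,K$, and hence $\Lambda u_1=o(K)$.

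Second, integrate from $0$ to $\pm\pi/2$, where $\chi=1$:
\begin{equation}\label{eq:mid}
 \delta\Gamma_\perp(\pm\pi/2)=\pm\delta\Lambda_\pm p+O(\delta K+\delta\beta\Lambda h)=\pm\delta\Lambda_\pm p+o(K).
\end{equation}

Third, integrate over all of $I_\pm$. The terms containing $p\cos s$ and $\zeta_Y$ are odd about the midpoint and drop out. We have $\int_{I_\pm}\chi/\rho=2\Lambda_\pm+O(1)$, and $\int_{I_\pm}\chi S/\rho\to\pi$ by dominated convergence. This gives the components orthogonal to $e_1$ of
\begin{equation}\label{eq:V}
 V_\pm=-\frac2\pi\Lambda_\pm u+O(H)+o(K).
\end{equation}
The $e_1$ component follows from \eqref{eq:w} and $\Lambda u_1=o(K)$.

\emph{Step 3: the deficit.} On compact subsets of $I_\pm$ we have $T_Y\to\sigma e_1$ and $r-a\abs Y=\sigma\Xi_1+o(K)$. There \eqref{eq:elem} gives $Sr\abs{T-T_Y}^2=\abs{\Xi_\perp}^2+o(K^2)$. Both sides are $O(K^2)$ on all of $\T$. Thus \eqref{eq:J} becomes
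\[
 J=\int\sigma\Big(p\cdot\Xi_\perp\cos s+\frac12\abs{\Xi_\perp}^2\Big)+o(hK+K^2).
\]
By \eqref{eq:hardy} and \eqref{eq:Xi}--\eqref{eq:V},
\[
 \Xi_\perp=\Lambda_\pm\Big(\pm\delta p\cos s-\frac2\pi u_\perp S\Big)+O(H)+o(K)\quad\text{in }L^2(I_\pm).
\]
Put $P=\pi\delta^2\abs p^2+\frac4\pi\abs u^2$, and note that $\abs u+\delta h+\delta K\leq\beta K$. Substitution yields
\begin{align*}
 4\delta J&=\sum_\pm\big(2\pi\Lambda_\pm\delta^2\abs p^2\pm\delta\Lambda_\pm^2P\big)+\beta K\big(O(H)+o(K)\big),\\
 -2u\cdot\int w-2\pi\abs u^2&=\sum_\pm\frac8\pi\Lambda_\pm\abs u^2+\beta K\big(O(H)+o(K)\big).
\end{align*}
The main terms add up to $\sum_\pm(2\Lambda_\pm\pm\delta\Lambda_\pm^2)P$. This is at least $\beta\Lambda^2P$, because $\delta\Lambda_-<1$. By \eqref{eq:Q}, \eqref{eq:w} and Young's inequality,
\[
 Q(\Psi)\geq\tfrac12H^2+\beta\Lambda^2P-o(\beta K^2).
\]
On the other hand, \eqref{eq:w}, \eqref{eq:mh} and \eqref{eq:V} give $K\lesssim H+\Lambda\sqrt P+o(K)$. We conclude that
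\begin{equation}\label{eq:coercive}
 Q(\Psi)\gtrsim\beta K^2\gtrsim\frac{K^2}L+L\delta^2h^2.
\end{equation}

\emph{Step 4: the distances.} Since $K\lesssim\sqrt h$, we have $L\lesssim\log(1/K)$. The field $T_Y$ is the tangent of an oval, or an $L^1$ limit of such tangents if $p=0$. By \eqref{eq:elem} and \eqref{eq:Xi},
\[
 d(T)\lesssim\int\min\{1,K/S\}\lesssim K\log(1/K).
\]
Hence $\Phi_1(d(T))\lesssim K^2/\log(1/K)\lesssim Q(\Psi)$.

Both $Y$ and $\Psi_0$ belong to $\mathcal E$. By \eqref{eq:dec} and \eqref{eq:mh},
\[
 \norm{\Psi-Y}_{H^1}\lesssim K+\delta,\qquad\norm{\Psi-\Psi_0}_{H^1}\lesssim K+h+\delta\sqrt h.
\]
Thus $D(\Psi)\lesssim K+t$, where $t=\min\{\delta,\sqrt{\delta h}\}$. We have $\Phi_2(K)\lesssim K^2/L$. Considering the cases $\delta\leq h$ and $\delta>h$, we also find $\Phi_2(t)\lesssim L\delta^2h^2$. So \eqref{eq:coercive} gives $\Phi_2(D(\Psi))\lesssim Q(\Psi)$.
\end{proof}

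\subsection*{Unequal amplitudes}

\begin{proposition}\label{prop:unequal}
If $0<\delta_0\leq1$, then \eqref{eq:goal} holds along a subsequence.
\end{proposition}

\begin{proof}
Put $N=\norm{w'}+\abs p+\abs u+m+\sqrt M$, so that $0<N\to0$.

\emph{Step 1: first bounds.} By \eqref{eq:dec}, $z=\delta\Gamma_\perp\cos s+O(N)$, while $\norm{Sz}\lesssim\norm{S\theta}\lesssim N$. Together with \eqref{eq:hardy}, this gives $\Gamma_\perp(\pm\pi/2)=O(N)$. Hence $\norm\Gamma\lesssim N$, and $\abs z\lesssim N$ where $S\geq1/2$. Differentiating \eqref{eq:dec},
\begin{equation}\label{eq:flow}
 \Psi'=(e_1+\delta T)\cos s+E,\qquad E=w'-(p+\delta\Gamma)\sin s,\qquad\norm E\lesssim N.
\end{equation}
Since $z=r\theta$, and $z'=0$ almost everywhere on $\{z=0\}$, it follows that
\begin{equation}\label{eq:absz}
 \big|\,\abs z'-\delta\abs\theta\cos s\,\big|\leq\abs E\quad\text{almost everywhere}.
\end{equation}
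Integration over $(-\pi/3,\pi/3)$ and $(2\pi/3,4\pi/3)$ bounds the integral of $\abs\theta$ there by $O(N)$. Elsewhere it is $O(\sqrt M)$. Therefore
\begin{equation}\label{eq:L1}
 d(T)\lesssim\int\abs{\Gamma'}\lesssim N,\qquad\norm{\Psi-\Psi_0}_\infty\lesssim N.
\end{equation}
As $m\to0$, we have $y\leq0$ at some point of $I_-$ with $S\geq1/2$. Thus $\delta\leq1+O(N)$ and $r=aS+O(N)$. With $M_\pm=\int_{I_\pm}S^2\mu$, we obtain
\begin{equation}\label{eq:J2}
 J=(1+\delta)M_+-(1-\delta)M_-+O(N\sqrt{Mm}).
\end{equation}
Since $M\leq N\sqrt m$, the bound \eqref{eq:u1} gives $\abs{u_1}\lesssim N\sqrt m$.

\emph{Step 2: a gain near the zeros of $S$.} On $(0,\pi/3)$ we have $r\lesssim s+N$. By \eqref{eq:absz} there is a fixed $\nu\in(0,1/4)$ such that $\abs z'\geq\nu\abs z/(s+N)-\abs E$ there. Integrate the derivative of $\abs z(s+N)^{-\nu}$ up to $\pi/3$, and argue symmetrically near $\pi$. This gives
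\[
 \abs z\lesssim N(S+N)^\nu\quad\text{on }[0,\pi].
\]
In particular $\abs p+\abs{u_\perp}\lesssim N^{1+\nu}$.

Suppose that $m\geq C_1N^2$, with $C_1$ a sufficiently large constant. Then $y(0)=y(\pi)=u_1+\delta m/4\geq\delta m/8$. As long as $y>0$ on $[0,\pi/2]$, equation \eqref{eq:flow} gives $y'\geq\cos s-\abs E$, and hence
\[
 y\geq y(0)+S-O(N\sqrt S)>S/2.
\]
This bound therefore persists on $[0,\pi/2]$, and likewise on $[\pi/2,\pi]$. On $I_+$ we then have $\mu\leq\abs\theta^2\lesssim\min\{1,\abs z^2/S^2\}$, so
\[
 m=2\int_{I_+}\mu\lesssim\int_0^1\min\{1,N^2(s+N)^{2\nu}s^{-2}\}\dd s\lesssim N^{1+\nu}.
\]
The last bound is trivial when $m<C_1N^2$. Thus in all cases
\begin{equation}\label{eq:gain}
 m+\abs p+\abs u\lesssim N^{1+\nu}.
\end{equation}

\emph{Step 3: the deficit.} From \eqref{eq:Q}, \eqref{eq:J2} and \eqref{eq:gain},
\begin{equation}\label{eq:Q2}
 Q(\Psi)=Q_+(w)+Q_-(w)+(6\delta^2+4\delta)M_++(6\delta^2-4\delta)M_-+o(N^2).
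\end{equation}
We claim that, along a subsequence,
\begin{equation}\label{eq:claim}
 Q_-(w)\geq6\delta(1-\delta)M_--o(N^2).
\end{equation}
For $\delta_0=1$ this follows from $Q_-(w)\geq0$, so let $\delta_0<1$.

Apply further isometries fixing $e_1$, as in Lemma~\ref{lem:compact}, and pass to a subsequence. We may then assume that $w_\perp/N\to w_*\in H_0^1(I_-)$ and $\Gamma_\perp/N\to\Gamma_*$, boundedly and locally uniformly on $I_-$. We may also assume that $\abs E/N\rightharpoonup g$ in $L^2$. Then
\[
 \frac zN\to z_*=w_*+\delta_0\Gamma_*\cos s,\qquad
 \frac\theta N\to\theta_*=\frac{z_*}{(1-\delta_0)S}=\Gamma_*'.
\]
By \eqref{eq:absz} and \eqref{eq:gain}, $\abs{z_*(s)}$ is at most the integral of $g$ between $s$ and the nearer endpoint of $I_-$. Hardy's inequality gives $\theta_*\in L^2$, and so $z_*\in H_0^1(I_-)$.

Now use \eqref{eq:product} on $I_-$, where $\sin s=-S$, and integrate $\cot s\,(\abs{z_*}^2)'$ by parts:
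\begin{align*}
 Q_-(w_*)&=Q_-(z_*)-2\delta_0\int_{I_-}(z_*'\cos s+z_*\sin s)\cdot\theta_*+\delta_0^2\int_{I_-}\abs{\theta_*}^2\cos^2s\\
 &\geq\delta_0(1-\delta_0)\int_{I_-}(1+2S^2)\abs{\theta_*}^2
 \geq3\delta_0(1-\delta_0)\int_{I_-}S^2\abs{\theta_*}^2.
\end{align*}
By \eqref{eq:elem} and \eqref{eq:L1}, $S^2\mu\lesssim N^2$. Dominated convergence gives $2M_-/N^2\to\int_{I_-}S^2\abs{\theta_*}^2$. Since $\liminf Q_-(w)/N^2\geq Q_-(w_*)$, the claim follows.

Combining \eqref{eq:Q2} and \eqref{eq:claim} gives $Q(\Psi)\geq2\delta M-o(N^2)$. Using \eqref{eq:Q2} again, together with \eqref{eq:w}, we get $H^2\lesssim Q(\Psi)+o(N^2)$. Furthermore,
\[
 \frac\pi2(V_\pm)_\perp=\int_{I_\pm}S(z-\delta\Gamma_\perp\cos s)+o(N)=O(\sqrt M)+o(N),
\]
by \eqref{eq:hardy} and $\int_{I_\pm}S\cos s=0$. Hence \eqref{eq:w} and \eqref{eq:gain} imply $N^2\lesssim H^2+M+o(N^2)$, and so $N^2\lesssim Q(\Psi)$.

Finally, $d(T)\lesssim N$. The field $\Psi_0$ is within $O(N)$ of a digon in $H^1$, so \eqref{eq:dec} gives $D(\Psi)\lesssim N+\sqrt m\lesssim N^{(1+\nu)/2}$. Both terms on the left of \eqref{eq:goal} are therefore $O(N^2)$.
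\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:vector} and~\ref{thm:main}]
If Theorem~\ref{thm:vector} were false, there would be loops with $\norm{\Psi_k}_{H^1}=1$ and
\[
 0\leq Q(\Psi_k)<k^{-1}\max\{\Phi_1(d(T_k)),\Phi_2(D(\Psi_k))\}\leq k^{-1}.
\]
Lemma~\ref{lem:compact} applies to them. One of Propositions~\ref{prop:ellipse}, \ref{prop:equal} and~\ref{prop:unequal} then gives \eqref{eq:goal} along a subsequence, a contradiction.

For Theorem~\ref{thm:main}, rescale to $\ell=2\pi$ and take a ground state $f\geq0$ with $\norm f=1$. Then $(fT,T)$ is a loop with $Q(fT)=\lambda_1(\gamma)-1$ and $\norm{fT}_{H^1}\geq1$. Apply Theorem~\ref{thm:vector}.
\end{proof}

\section{Optimality of the remainders}\label{sec:sharp}

We perturb a thin ellipse in the soft direction detected in \cite{BT}, by an amount equal to its width.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Work in $\R^2$, with $\delta=\varepsilon\to0$, $p=\varepsilon e_2$ and $L=\log(1/\varepsilon)$. Then $Y=(\sin s,\varepsilon\cos s)$, and $\abs Y$ is comparable to $S+\varepsilon$. Let $\Gamma^0$ be the primitive of $T_Y-\sigma e_1$ with $\Gamma^0_1(\pi/2)=\Gamma^0_2(0)=0$. It satisfies $\norm{\Gamma^0}_\infty\lesssim\varepsilon L$. For $\abs t\leq\varepsilon^{3/2}$ define
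\[
 \Psi=\Psi_0+p\cos s+\varepsilon\Gamma^0\cos s+te_1.
\]
Then $\Xi=te_1+O(\varepsilon^2L)$, so $r$ is comparable to $\abs Y$. In particular $T=\Psi/r$ belongs to $H^1$.

Under $s\mapsto\pi-s$ the function $y$ is even and $z$ is odd, so $\int\theta=0$. At $t=0$, \eqref{eq:elem} gives $\int\tau=O(\varepsilon^2L^2)$. Moreover $\partial_t\int\tau=\int z^2/r^3\gtrsim1$. We may therefore fix $t=O(\varepsilon^2L^2)$ with $\int T=0$. Let $\Psi_\varepsilon=\Psi$, and let $\gamma_\varepsilon$ be a primitive of $T$. Both distances tend to zero, by comparison with $Y$.

Apply Lemma~\ref{lem:identity} with $\Gamma(0)=\Gamma^0(0)$. We have $\norm\Xi_\infty\lesssim\varepsilon^2L^2$, hence $\norm{T-T_Y}^2\lesssim\varepsilon^3L^4$. Since $W=p\cos s+te_1+\varepsilon(\Gamma^0-\Gamma)\cos s$, it follows that $Q(W)\lesssim\varepsilon^5L^4$. Also $M\lesssim\varepsilon^2$. Because $\Xi_2=O(\varepsilon^2L)$, formula \eqref{eq:J} gives $\abs J\lesssim\varepsilon^3L$. Testing the Rayleigh quotient with $r$ and using \eqref{eq:id1}, we obtain
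\begin{equation}\label{eq:upper}
 \lambda_1(\gamma_\varepsilon)-1\lesssim Q(\Psi)\lesssim\varepsilon^4L.
\end{equation}

Every digon has a zero, whereas $r\gtrsim\varepsilon$. Every ellipse changes sign under a shift by $\pi$, whereas $y(\pi/2)+y(-\pi/2)=2\varepsilon+2t$. Thus $D(\Psi)\gtrsim\varepsilon$, and $\Phi_2(D(\Psi))\gtrsim\varepsilon^4L$.

For $\varepsilon^{1/2}\leq s\leq\varepsilon^{1/4}$ we have $\Gamma_2^0(s)=-\Gamma_2^0(s+\pi)\gtrsim\varepsilon L$. Both $r(s)$ and $r(s+\pi)$ equal $\abs{Y(s)}(1+O(\varepsilon))$. Hence
\[
 \theta(s)+\theta(s+\pi)=\frac{\varepsilon\cos s}{\abs{Y(s)}}\big(2\Gamma_2^0(s)+O(\varepsilon)\big)\gtrsim\frac{\varepsilon^2L}s.
\]
The integral of this expression over the indicated interval is at least a constant times $\varepsilon^2L^2$. Every oval satisfies $T_{A,B}(s)+T_{A,B}(s+\pi)=0$. Therefore $d(T)\gtrsim\varepsilon^2L^2$ and $\Phi_1(d(T))\gtrsim\varepsilon^4L$. Comparison with \eqref{eq:upper} completes the proof.
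\end{proof}

The last computation also shows that $\gamma_\varepsilon(s)+\gamma_\varepsilon(s+\pi)$ oscillates by at least a constant times $\varepsilon^2L^2$, while this sum is constant for an oval. So the modulus $\Phi_1$ remains optimal if $d$ is replaced by the weaker uniform distance from the parametrized curve to the ovals and their translates.

\begin{thebibliography}{99}
\bibitem{BL} R.~D. Benguria and M.~Loss, \emph{Connection between the Lieb--Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane}, Contemp. Math. \textbf{362} (2004), 53--61.
\bibitem{BE} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.
\bibitem{BT} A.~Burchard and L.~E. Thomas, \emph{On an isoperimetric inequality for a Schr\"odinger operator depending on the curvature of a loop}, J. Geom. Anal. \textbf{15} (2005), 543--563; arXiv:math/0505123.
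\bibitem{D} J.~Denzler, \emph{Existence and regularity for a curvature dependent variational problem}, arXiv:1301.6322.
\bibitem{F} R.~L. Frank, \emph{Degenerate stability of some Sobolev inequalities}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{39} (2022), 1459--1484.
\bibitem{L06} H.~Linde, \emph{A lower bound for the ground state energy of a Schr\"odinger operator on a loop}, Proc. Amer. Math. Soc. \textbf{134} (2006), 3629--3635.
\bibitem{L25} H.~Linde, \emph{An improved bound for the ground state of a Schr\"odinger operator on a loop}, arXiv:2504.20229.
\bibitem{RS} L.~Read and M.~R. Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.
\bibitem{S0} D.~Suragan, \emph{An improved bound for the ovals problem}, arXiv:2609.10775.
\bibitem{S} D.~Suragan, \emph{A proof of the ovals conjecture}, arXiv:2611.31665.
\end{thebibliography}
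\end{document}
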